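\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\P}{{\mathrm P}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fa}{{\mathfrak a}}
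\newcommand{\fg}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Large deviations for Quantum Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist, Fatras and Pellegrini left open whether time averages along a quantum trajectory obey a Large Deviation Principle (LDP). We prove the full LDP for the empirical measure, in every dimension and from every pure or mixed initial state, when the normalized Kraus operators have all moments and their products have a density on a reductive group. In particular it holds for every irreducible diffusive stochastic Schr\"odinger equation, with no purification, ellipticity or controllability assumption. The density assumption cannot be dropped: the LDP fails for an irreducible purifying qubit with two outcomes. The proof dilates a rare trajectory in time, using a scaling property of semialgebraic sets.
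\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a finite dimensional quantum system is probed again and again by the same indirect measurement, its state conditioned on the outcomes is a Markov chain $(\rho_n)$, the quantum trajectory. Weak and frequent measurements lead to a diffusion, which describes homodyne and heterodyne detection \cite{BG}. The sums
$$S_n(f)=\sum_{k=0}^{n-1}f(\rho_k)$$
give access to quantities, such as purity or entanglement, that the averaged dynamics does not see.

Their typical behaviour is well understood. Under purification and irreducibility assumptions there is a unique invariant measure \cite{BFPP19,BFPP21}. Benoist, Fatras and Pellegrini \cite{BFP} deduced the law of large numbers, the central limit theorem, the law of the iterated logarithm and moderate deviations, and left the Large Deviation Principle (LDP) as an open question. LDPs are known for the measurement outcomes \cite{vHG,CJPS}, and for norms of random matrix products \cite{Sert,Corso}. For the state, the best general result we know is that of Benoist, Hautec\oe ur and Pellegrini \cite[Theorem~3.6]{BHP}. It treats H\"older functions of pure states, on an interval around the mean whose size is not controlled. In the physics literature, Carollo, Garrahan and Jack \cite{CGJ} derived rate functionals for pure state trajectories.

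The difficulty is the lower bound. The theory of Donsker and Varadhan \cite{DV} provides it for chains that can be steered back to where they started. For linear diffusions this theory has been applied under hypoellipticity assumptions on projective space \cite{Str,AK}. Daures \cite{Dau} recently removed irreducibility for chains with transition densities, assuming that it is superexponentially unlikely to linger outside the communicating classes. Quantum trajectories fall outside these settings in very simple situations. Invertible Kraus operators preserve the rank, so a mixed state approaches the pure states without ever reaching them. In collective spin models the state space can split into a continuum of invariant orbits. A rare trajectory may come exponentially close to another orbit and then return, guided by exponentially small components of the state. Such a trajectory cannot simply be repeated, which defeats the subadditive method. The G\"artner--Ellis theorem is of no help either, because the rate function need not be convex (Remark~\ref{rem:convex}).

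\medskip
In this article we prove the full LDP for a large class of measurements with continuous outcomes, and we show that it can fail for discrete outcomes.

First, in Section~\ref{sec:LDP}, we state the general result. If the normalized Kraus operators have all moments, and their products of some length have a density on a reductive group, then
$$\mathcal L_n=\frac1n\sum_{k=0}^{n-1}\delta_{\rho_k}$$
satisfies the LDP from every initial state. So does $S_n(f)/n$ for every continuous $f$. The group need not act transitively, and the Kraus operators may generate a proper subsemigroup.

Second, in Section~\ref{sec:appl}, we show that the density assumption is automatic in two basic cases. One is that of primitive measurements whose Kraus operators are invertible and analytic in the outcome, such as weak measurements with a Gaussian pointer. The other is continuous time: \emph{every irreducible diffusive quantum trajectory satisfies the LDP, from every initial state.}

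Third, in Section~\ref{sec:example}, we give a qubit with two outcomes that satisfies the assumptions of \cite{BFP}, and initial states from which the time averaged population satisfies no LDP.

We obtain no closed formula for the rate function. Our positive results concern deterministic initial states, and do not cover quantum jumps or non invertible Kraus operators.

\medskip
The proof shows that a deviation which is possible in time $n$ is possible in time $Mn$, at the same cost per unit time. We cut one well chosen trajectory into pieces along which the matrix product follows a geodesic, and we repeat each piece about $M$ times. The junctions between pieces must then be adjusted with exponential precision. The admissible junctions form a semialgebraic set, and the volume of this set is essentially raised to the power $M$. Section~\ref{sec:semigroup} determines which junctions can be realized, Section~\ref{sec:word} cuts the trajectory, and Section~\ref{sec:dilation} dilates it.

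\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Quantum trajectories and assumptions}
Let $\mathcal D_d$ be the set of density matrices on $\cc^d$. Let $\mu$ be a measure on $M_d(\cc)$ such that
\begin{equation}\label{eq:stoch}
\int v^*v\,\d\mu(v)={\rm Id}.
\end{equation}
Put $W_n=V_n\dotsb V_1$. For $\rho\in\mathcal D_d$, let $\pp^\rho$ be the law under which $(V_1,\dots,V_n)$ has density $\tr(W_n\rho W_n^*)$ with respect to $\mu^{\otimes n}$. The quantum trajectory is $\rho_n=W_n\rho W_n^*/\tr(W_n\rho W_n^*)$. When $\rho$ has rank one, this is the chain studied in \cite{BFP}.

Dividing $v$ by a scalar $c$ while multiplying $\d\mu(v)$ by $|c|^2$ does not change the chain. For invertible Kraus operators we may thus assume that $\mu$ is carried by $\SL_d(\cc)$. It is then finite by \eqref{eq:stoch}.

Let $\cV$ be a finite dimensional real vector space, for instance $\cc^d$. We call $G\subset\SL(\cV)$ \emph{reductive} if it is the identity component of a real algebraic group and is stable under transposition for some Euclidean structure. Connected semisimple Lie subgroups are reductive \cite{Mos}. For a finite measure $\mu$ on $\SL(\cV)$ we consider two assumptions.

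\medskip
\noindent\textbf{(Mom)} $\int\|v\|^p\,\d\mu(v)<\infty$ for every $p>0$.

\smallskip
\noindent\textbf{(Ac)} Some convolution power of $\mu$ is absolutely continuous with respect to the Haar measure of a reductive group $G$.
\medskip

By LDP we always mean the full principle at speed $n$, with a good rate function \cite{DZ}. Spaces of measures carry the weak topology.

\subsection{Reductive groups}
We use the standard structure theory \cite{Kna}. The group $G$ is unimodular and semialgebraic. Let $\vol$ be its Haar measure and $K$ its subgroup of orthogonal elements. Let $\fa$ be a maximal abelian space of symmetric elements of its Lie algebra. In a suitable orthonormal basis $\fa$ consists of diagonal matrices, and those with rational entries are dense. Set
$$|g|=\log\max(\|g\|,\|g^{-1}\|),\qquad G_r=\{g\in G:|g|\le r\},$$
$$U_\eta=\{g\in G:\|g-1\|\le\eta,\ \|g^{-1}-1\|\le\eta\}.$$
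Then $U_\eta U_\eta\subset U_{3\eta}$ for $\eta\le1$, and $\vol(G_r)\le Ce^{Cr}$.

For non zero $y,z\in\cV$, let $d(y,z)$ be the sine of the angle between the lines $\hat y,\hat z\in\P(\cV)$. We have
\begin{equation}\label{eq:lip}
d(uy,y)\le\eta\quad(u\in U_\eta),\qquad d(gy,gz)\le e^{4|g|}d(y,z).
\end{equation}
If $z$ is an eigenvector of $H\in\fa$, then
\begin{equation}\label{eq:convex}
d(e^{sH}y,z)\le\max\big(d(y,z),d(e^{tH}y,z)\big)\qquad(0\le s\le t),
\end{equation}
because the squared tangent of the angle is a convex function of $s$.

\begin{lem}\label{lem:tube}
There is $C$ such that the following holds for all small $\eta$, all $a\in\exp\fa$ and all $M\ge1$. Let $\beta$ be a measure on $G$ that dominates $\pi>0$ times the image of $\vol\otimes\vol$ on $U_{3\eta}\times U_{3\eta}$ under $(b,b')\mapsto b'ab$. Then $\beta^{\otimes M}$ gives mass at least $(\pi\eta^C)^M$ to the set of $(g_1,\dots,g_M)$ for which there exist $q_0,\dots,q_M\in U_\eta$ with
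$$g_i\dotsb g_1=q_ia^iq_0^{-1}\qquad(1\le i\le M).$$
\end{lem}
\begin{proof}
Let $\Delta(a)$ be the product of the eigenvalues of $\Ad(a)$ larger than one, so that $\Delta(a^M)=\Delta(a)^M$. In exponential coordinates adapted to the root spaces, $U_\eta\cap a^{-1}U_\eta a$ is comparable to a box. Its volume is $\eta^{\dim G}/\Delta(a)$, up to factors independent of $a$ and $\eta$.

For $q,q'\in U_\eta$ and $u\in U_\eta\cap a^{-1}U_\eta a$ we have $q'aq^{-1}=(q'au^{-1}a^{-1})\,a\,(uq^{-1})$. Hence $\beta\ge\pi\eta^{C}\Delta(a)^{-1}\vol$ on $U_\eta aU_\eta$. Take the partial products as integration variables. The last one ranges over $U_\eta a^MU_\eta$. Once it is fixed and factorized, each of the others ranges over a translate of $U_\eta$. Finally
$$\vol(U_\eta)^2\le\vol(U_\eta a^MU_\eta)\,\vol(U_{3\eta}\cap a^{-M}U_{3\eta}a^M),$$
since in two factorizations $b'a^Mb$ of the same element the factors $b$ differ by an element of the last set. The powers of $\Delta(a)$ cancel, and the lemma follows.
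\end{proof}

\subsection{Scaling of semialgebraic sets}\label{sec:tame}
We use quantifier elimination and cell decomposition \cite{BCR}. Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. We say that a property holds for \emph{most} $n$ if it holds on a set of $\mathcal U$. Here and in Sections~\ref{sec:word} and~\ref{sec:dilation}, limits in $n$ and the notation $o(n)$ refer to $\mathcal U$. Real sequences modulo equality for most $n$ form a real closed field ${}^*\rr$. The next lemma is the classical lifting of a residue field; compare \cite{vdDL}.

\begin{lem}\label{lem:tame}
There is a field $\rr\subset\ff\subset{}^*\rr$ with two properties. If $a\in\ff$ is non zero, then $\log|a_n|=o(n)$. If $|a_n|\le e^{o(n)}$, then there are $\bar a\in\ff$ and $c>0$ with $|a_n-\bar a_n|\le e^{-cn}$ for most $n$.
\end{lem}
\begin{proof}
Let $\mathcal O$ be the ring where $\lim\frac1n\log|a_n|\le0$, and $\mathfrak m$ the prime ideal where this limit is negative. Let $\ff$ be a maximal subfield of $\mathcal O$ containing $\rr$. The first property is clear. Elements of ${}^*\rr$ algebraic over $\ff$ lie in $\mathcal O$, by the usual bound on roots, so $\ff$ is real closed. If $a\in\mathcal O\setminus\ff$, maximality gives a non zero $Q\in\ff[X]$ with $Q(a)\in\mathfrak m$. Then some irreducible factor of $Q$ has the same property. A factor $(X-b)^2+c^2$ with $c\ne0$ does not, so it is a factor $X-\bar a$.
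\end{proof}

We fix $\ff$. A sequence of vectors or matrices is \emph{tame} if its coordinates belong to $\ff$.

\begin{lem}\label{lem:scaling}
Let $D(z,T)\subset(G_{B\log T})^k$ be a semialgebraic family, with $z\in\rr^p$ and $T\ge e$. Let $(z_n)$ be tame and let $\alpha<\lim\frac1n\log\vol D(z_n,e^n)$. Then, for most $n$,
$$\vol D(z_n,e^N)\ge e^{\alpha N}\quad\text{for all }N\ge n.$$
\end{lem}
\begin{proof}
We may assume $\alpha$ rational. Let $m=k\dim G$. At each point of $G^k$ select, semialgebraically, a coordinate projection to $\rr^m$ with largest Jacobian relative to a left invariant frame. This Jacobian is bounded below on $D(z,T)$ by a power of $T$. By the area formula, $\vol D(z,T)=\int_{\rr^m}\psi_m(z,T,u)\,\d u$, where $\psi_m$ is a sum of boundedly many inverse Jacobians. Thus $\psi_m$ is semialgebraic, and both $\psi_m$ and its support are bounded by a power of $T$. Define successively
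$$\psi_{i-1}=\sup_{\lambda>0}\ \lambda\operatorname{Leb}\{u_i:\psi_i\ge\lambda\}.$$
These functions have the same properties, because length is a semialgebraic function on a semialgebraic family of subsets of $\rr$. Since $\int\psi_i\,\d u_i=\int_0^\infty\operatorname{Leb}\{\psi_i\ge\lambda\}\,\d\lambda$, for every $A$ there is $C$ such that
$$\psi_{i-1}\le\int\psi_i\,\d u_i\le C\psi_{i-1}\log T+T^{-A}.$$
Iterating, $\psi_0\le\vol D\le C(\log T)^m\psi_0+T^{-A}$ for every $A$ and a suitable $C$. Hence $\psi_0(z_n,e^n)>e^{\alpha n}$ for most $n$.

The inequality $\psi_0(z,T)>T^\alpha$ is determined by the signs of finitely many real polynomials in $(z,T)$. At the tame point $z$ they become polynomials in $T$ over $\ff$. Each is zero, or has all its roots bounded by $e^{o(n)}$. So, for most $n$, their signs are constant on $[e^n,\infty)$.
\end{proof}

\section{Large Deviation Principle}\label{sec:LDP}

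\begin{thm}\label{thm:main}
Let $\mu$ be a measure on $\SL_d(\cc)$ satisfying \eqref{eq:stoch}, \textbf{(Mom)} and \textbf{(Ac)}. For every $\rho\in\mathcal D_d$, the empirical measure $\mathcal L_n$ satisfies the LDP under $\pp^\rho$. In particular, so does $S_n(f)/n$ for every continuous $f$.
\end{thm}

\begin{rem}\label{rem:convex}
The rate function need not be convex. Take $v=\diag(e^s,e^{-s})$ with a centred Gaussian weight, and start from the vector $(1,1)/\sqrt2$. The logarithm of the ratio of the populations is then an even mixture of two Gaussian random walks with opposite drifts. The rate function vanishes at the Dirac masses on the two basis states, and is positive at their midpoint.
\end{rem}

We deduce Theorem~\ref{thm:main} from a statement on independent matrices. Let $\xi_1,\xi_2,\dots$ be independent \emph{letters} with law $\mathbf p$ in a Polish space $\Xi$, and let $\PP$ be their joint law. Let $v:\Xi\to\SL(\cV)$ be continuous and set $V_k=v(\xi_k)$. A finite sequence $w$ of letters is a \emph{word}, and $W(w)$ is the corresponding product. Fix $x\in\cV\setminus\{0\}$ and put $x_n=W_nx$.

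\begin{thm}\label{thm:iid}
If the law of $V_1$ satisfies \textbf{(Mom)} and \textbf{(Ac)}, then
$$\Big(\frac1n\sum_{k=1}^n\delta_{(\hat x_{k-1},\xi_k)},\ \frac1n\log\|x_n\|\Big)$$
satisfies the LDP under $\PP$. It also does under any probability measure whose $\PP$-density on the first $n$ letters is within constant factors of $e^{\alpha n}\|x_n\|^\beta$, for fixed $\alpha,\beta\in\rr$.
\end{thm}

The substance of the theorem is the following comparison between time scales.

\begin{prop}\label{prop:key}
Under the same assumptions, let $f:\P(\cV)\times\Xi\to\rr^q$ be bounded and continuous, and set $Y_n=\frac1n\big(\sum_{k=1}^nf(\hat x_{k-1},\xi_k),\log\|x_n\|\big)$. For $Y\in\rr^{q+1}$ and $0<\epsilon<\epsilon'$,
$$\liminf_{n\to\infty}\tfrac1n\log\PP(|Y_n-Y|<\epsilon')\ge\limsup_{n\to\infty}\tfrac1n\log\PP(|Y_n-Y|<\epsilon).$$
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:iid} and~\ref{thm:main}]
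The events in Proposition~\ref{prop:key} correspond to a base of neighbourhoods. So the upper and lower local decay rates agree at every point, which gives the weak LDP \cite[Theorem~4.1.11]{DZ}. Exponential tightness follows from Sanov's theorem, the compactness of $\P(\cV)$ and \textbf{(Mom)}. The change of measure shifts both local rates by the same amount. It preserves exponential tightness, by the Cauchy--Schwarz inequality and \textbf{(Mom)}. This proves Theorem~\ref{thm:iid}.

For Theorem~\ref{thm:main}, take $\Xi=\SL_d(\cc)$ acting on $\cV=M_d(\cc)$ by left multiplication, $\mathbf p=\mu/\mu(\Xi)$ and $x=\sqrt\rho$. In the Hilbert--Schmidt norm, $\pp^\rho$ has density $\mu(\Xi)^n\|x_n\|^2$ and $\rho_n=x_nx_n^*/\|x_n\|^2$. The contraction principle concludes.
\end{proof}

Sections~\ref{sec:semigroup} to~\ref{sec:dilation} prove Proposition~\ref{prop:key}. We may group the letters in packets of a fixed length, replacing $f$ by its sum along a packet. An incomplete last packet is superexponentially negligible by \textbf{(Mom)}. The convolution of two densities is lower semicontinuous, as an increasing limit of continuous functions. We therefore assume from now on that $v$ takes values in $G$, and that $V_1$ has a lower semicontinuous density $\varphi$. We also assume $G\ne\{1\}$, since otherwise Cram\'er's theorem applies.

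\section{The reachable semigroup}\label{sec:semigroup}

The set $\Gamma=\bigcup_{m\ge1}\{\varphi^{*m}>0\}$ is an open semigroup, and $V_1\in\Gamma$ almost surely. On a first reading one may suppose $\Gamma=G$. In that case $h=1$, $L=G$ and $F_t=1$ below.

\subsection{A Levi subgroup}
Given $H_0\in\fa$, write $h^t=e^{tH_0}$. Let $Z$ be the centralizer of $H_0$ and $Z^0$ its identity component. Let $N^\pm$ be the unipotent group of those $g$ for which $h^{\mp t}gh^{\pm t}\to1$ as $t\to\infty$. The product map $N^-\times Z\times N^+\to G$ is an open embedding. Set
$$\Lambda=\{H\in\fa:e^{tH}\in\Gamma\text{ for some }t>0\}.$$
If $H\in\Lambda$, then $e^{tH}\in\Gamma$ on an interval of values of $t$, hence for all large $t$. So $\Lambda$ is an open convex cone. The next lemma is a form of the theory of the flag type of a semigroup, due to San Martin and Tonelli \cite{SMT}. We include a proof.

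\begin{lem}\label{lem:levi}
After transporting the Euclidean structure by an element of $G$, there are $H_0\in\fa$ with $h\in\Gamma$, and a group $Z^0\subset L\subset Z$, such that:
\begin{enumerate}[label=(\arabic*)]
\item for $l\in L$ and $n^\pm\in N^\pm$, the elements $lh^t$, $h^tn^-$ and $n^+h^t$ belong to $\Gamma$ for all large $t$, uniformly on compact sets;
\item $\Gamma\subset N^-LN^+$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a semisimple $g\in\Gamma$, with elliptic and hyperbolic parts $g_e$ and $g_h$. If $g_e^m$ is close to $1$, then $g_h^m=g^{m-1}(gg_e^{-m})\in\Gamma$. So $\Gamma$ contains a conjugate of some $e^{H_0}$ with $H_0\in\fa$. Choose $H_0$ so that as many roots as possible vanish on it, and conjugate so that $h\in\Gamma$.

Any $l\in Z^0$ is a product of $m$ elements of $Z^0$ close to $1$, for some $m$, so $lh^m\in\Gamma$. Thus $L=\{l\in Z:lh^m\in\Gamma\text{ for some }m\ge1\}$ is a semigroup containing $Z^0$. As $Z/Z^0$ is finite, $L$ is a group. For large $m$ we also have $h^mn^-=(h^mn^-h^{-m})h^m\in\Gamma$, and likewise $n^+h^m\in\Gamma$. Openness gives (1).

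Let $\mathcal W_\Gamma$ be the set of elements of the Weyl group that have a representative in $\Gamma$. It is a finite semigroup, hence a group. It contains the stabilizer $\mathcal W_0$ of $H_0$, which is represented in $Z^0$. We claim that it preserves $\Lambda$. Let $\dot w\in\Gamma$ represent $w$. The centralizer of $\fa$ is the direct product of $\exp\fa$ and a compact group. So $\dot w^r=e^Xu$ for some $r\ge2$ and $X\in\fa$, with $u$ so close to $1$ that $\dot wu^{-1}\in\Gamma$. For $H\in\Lambda$ and large $t$,
$$e^{twH+X}=\dot w\,e^{tH}\,\dot w^{r-2}(\dot wu^{-1})\in\Gamma.$$
Hence $w\Lambda\subset\overline\Lambda$, and the claim follows since $\Lambda$ is open and convex.

The average $H_1$ of $H_0$ over $\mathcal W_\Gamma$ thus lies in $\Lambda$. It is fixed by $\mathcal W_0$, so the roots vanishing on $H_0$ vanish on $H_1$. By maximality no other root does, and therefore $\mathcal W_\Gamma=\mathcal W_0$. By the Bruhat decomposition, any $g\in\Gamma$ lies in $N^-Z^0\dot wZ^0N^+$ for some $\dot w$ normalizing $\fa$. By (1), $h^m\dot wh^m\in\Gamma$ for large $m$. Hence $\dot w$ fixes $H_0$, and $\dot w\in L$. This proves (2).
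\end{proof}

The group $L$ is semialgebraic and stable under transposition. Put $L_r=L\cap G_r$. Each $l\in L$ has a Cartan decomposition $l=k'e^{\kappa(l)}k$, with $k'\in K\cap L$, $k\in K\cap Z^0$, and $\kappa(l)\in\fa$ in a fixed closed Weyl chamber of $Z^0$.

\subsection{The cost of a junction}
For small $\eps$, let $\cost_\eps(g)$ be the infimum of the numbers $r$ such that, for some $m\le r$,
$$\vol(U_\eps)\,\varphi^{*m}\ge e^{-r}\quad\text{on }U_\eps gU_\eps.$$
It bounds both the length and the improbability of words that realize a neighbourhood of $g$. Integrating $\varphi^{*m}(ugb^{-1})\varphi^{*m'}(bg'u')$ over $b\in U_\eps$ shows that $\cost_\eps(gg')\le\cost_\eps(g)+\cost_\eps(g')$. On a compact subset of $\Gamma$, lower semicontinuity gives $\cost_\eps\le C\log(1/\eps)$ for small $\eps$.

\begin{lem}\label{lem:cost}
For every $X\in\Lambda$ there is $C_X\ge1$ such that
$$\cost_\eps(u\,l\,e^{tX}l'u')\le C_X\big(t+\log(1/\eps)\big)$$
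whenever $t\ge C_X$, $l,l'\in L_{t/C_X}$, $u,u'\in U_{1/C_X}$ and $\eps\le1/C_X$.
\end{lem}
\begin{proof}
Choose $c>0$ with $X'=X-2cH_0\in\Lambda$, and write $le^{tX}l'=(lh^{ct})\,e^{tX'}(l'h^{ct})$. By the Cartan decomposition, $l$ is a product of $m$ elements of $L_1$ for any $m\ge|l|+1$. By Lemma~\ref{lem:levi}(1), if $C_X$ is large, each of the three factors is a product of $O(t)$ elements of a fixed compact subset of $\Gamma$. So $\cost_{\eps_0}(le^{tX}l')=O(t)$ for some fixed $\eps_0$. Passing to a smaller $\eps$ absorbs $u,u'$ and adds $O(\log(1/\eps))$.
\end{proof}

\subsection{Moving frames}
Let $V_1,\dots,V_n\in\Gamma$ and let $\cK\subset\Gamma$ be compact. A time $0<t<n$ is \emph{$\cK$-regular} if $V_t,V_{t+1}\in\cK$. Write $W_t=n_t^-l_tn_t^+$ as in Lemma~\ref{lem:levi}(2), and set
$$F_0=(n_n^+)^{-1}\in N^+,\qquad F_t=W_tF_0l_t^{-1}.$$
Then $F_n\in N^-$, and
\begin{equation}\label{eq:frames}
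W_tW_s^{-1}=F_t\,l_tl_s^{-1}F_s^{-1}.
\end{equation}

\begin{lem}\label{lem:frames}
The following holds, with sets and constants that do not depend on the sequence $(V_t)$.
\begin{enumerate}[label=(\arabic*)]
\item $|l_tl_{t-1}^{-1}|\le|V_t|+C$.
\item For each $\cK$ there are a compact set $\cF\subset G$ and $m\ge1$ such that $\cF h^m\cup h^m\cF^{-1}\subset\Gamma$, and $F_t\in\cF$ at all $\cK$-regular times.
\item For each $\cK$ there is $\chi>0$ with the following property. If $s<t$, if $F_sh^m$ and $h^mF_t^{-1}$ lie in $\Gamma$, and if $(s,t]$ contains $r$ times that are $\cK$-regular, then
$$\kappa(l_tl_s^{-1})+(2m+C-\chi r)H_0\in\Lambda.$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $P^\pm=ZN^\pm$, and let $\mathcal C^\pm$ be the image of $\Gamma^{\pm1}$ in the compact space $G/P^\pm$. By Lemma~\ref{lem:levi}(2), $\mathcal C^+$ lies in the open cell $N^-P^+/P^+$. Since $\Gamma$ is open, $\Gamma^{\pm1}\overline{\mathcal C^\pm}\subset\mathcal C^\pm$. In particular $\overline{\mathcal C^+}\subset h^{-1}\mathcal C^+$ is a compact subset of the cell, so the $n_t^-$ are bounded. The matrix $(n_t^-)^{-1}V_tn_{t-1}^-$ is block triangular for the eigenspaces of $H_0$, with diagonal part $l_tl_{t-1}^{-1}$. This gives (1).

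For $0<t<n$, the identities $F_t=W_tF_0l_t^{-1}$ and $F_t^{-1}=l_tl_n^{-1}F_n^{-1}(W_nW_t^{-1})$, with Lemma~\ref{lem:levi}(1), show that $F_th^m$ and $h^mF_t^{-1}$ lie in $\Gamma$ for large $m$. Moreover $F_t\in N^-N^+$, so $F_t$ is a continuous function of the pair
$$(F_tP^+,F_tP^-)=\big(W_tP^+,(W_nW_t^{-1})^{-1}P^-\big)\in\mathcal C^+\times\mathcal C^-.$$
Every pair in $\mathcal C^+\times\mathcal C^-$ occurs in this way, with $n=2$. At a $\cK$-regular time the pair lies in the compact subset $\cK\overline{\mathcal C^+}\times\cK^{-1}\overline{\mathcal C^-}$. This gives (2).

For small $\chi$ we may replace $V_i$ by $F_ih^{-\chi}F_i^{-1}V_i$ at each $\cK$-regular time $i$ without leaving $\Gamma$. By \eqref{eq:frames}, $F_th^{-\chi r}l_tl_s^{-1}F_s^{-1}\in\Gamma$. Multiply on the left by $h^mF_t^{-1}$ and on the right by $F_sh^m$. Then remove the compact factors of the Cartan decomposition by Lemma~\ref{lem:levi}(1). This gives (3).
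\end{proof}

\section{Decomposition of a long word}\label{sec:word}

Choose compact sets $\Xi_1\subset\Xi_2\subset\dotsb$ such that $\cK_i=v(\Xi_i)\subset\Gamma$, the density $\varphi$ is bounded on $\cK_i$, and $\int_{\Xi\setminus\Xi_i}e^{i(1+|v|)}\d\mathbf p\le2^{-i}$. The function $\Psi(\xi)=(1+|v(\xi)|)\,\#\{i:\xi\notin\Xi_i\}$ satisfies $\int e^\Psi\d\mathbf p\le2$. Hence, outside an event of probability at most $2^ne^{-An}$,
\begin{equation}\label{eq:ui}
\sum_{m\le n,\ \xi_m\notin\Xi_i}(1+|V_m|)\le\frac{An}{i}\qquad\text{for all }i.
\end{equation}

Let $i(n)\to\infty$ so slowly that the following holds for large $n$, where $\cF$ and $m$ are attached to $\cK_{i(n)}$ by Lemma~\ref{lem:frames}(2):
\begin{equation}\label{eq:slow}
\begin{gathered}
\cK_{i(n)}U_{1/n}\subset\Gamma,\qquad \varphi\le\sqrt n\text{ on }\cK_{i(n)},\qquad m\le\sqrt n,\qquad\cF\subset G_{\sqrt n},\\
\cost_{1/n}\le\sqrt n\text{ on }\cF h^m\cup h^m\cF^{-1}.
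\end{gathered}
\end{equation}
In a word of length $n$, \emph{regular} will mean $\cK_{i(n)}$-regular.

In this section we fix $A$, an ultrafilter $\mathcal U$, and for most $n$ a word $\omega_n$ of length $n$ satisfying \eqref{eq:ui}. The objects $W_m$, $x_m$, $l_m$, $F_m$ refer to $\omega_n$, and their dependence on $n$ is not displayed. By \eqref{eq:ui}, all but $o(n)$ times are regular, and
$$\mathfrak s([s,t])=\lim\frac1n\sum_{ns<m\le nt}(1+|V_m|)$$
defines an absolutely continuous measure on $[0,1]$. Comparing with the nearest regular time in \eqref{eq:frames} gives $\max_m|F_m|=o(n)$.

\subsection{Tangent rays}
For $0\le s<t\le1$ put $l(s,t)=l_{\lfloor nt\rfloor}l_{\lfloor ns\rfloor}^{-1}$ and $\kappa_*(s,t)=\lim\frac1n\kappa(l(s,t))$. For a sequence $g$ in $G$ put $|g|_*=\lim\frac1n|g|$. By Lemma~\ref{lem:frames}(1), $|l(s,t)|_*\le C\mathfrak s([s,t])$.

The next lemma combines metric differentiability, as in Kirchheim \cite{Kir}, with a small scale version of Kaimanovich's geodesic tracking \cite{Kai}.

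\begin{lem}\label{lem:ray}
For all $s<t$ we have $\kappa_*(s,t)\in\Lambda$. For almost every $\tau$ there are $X\in\Lambda$ and a sequence $k$ in $K\cap L$ such that
$$|l(\tau,\tau+s)\,k^{-1}e^{-nsX}|_*=o(s)\qquad(s\downarrow0).$$
\end{lem}
\begin{proof}
\emph{Differentiability.} Let $\Phi(s,t)$ be a subadditive interval function with $0\le\Phi\le C\mathfrak s$. Its supremum over partitions $\bar\Phi$ is additive and absolutely continuous. The difference $\bar\Phi-\Phi\ge0$ is superadditive, and its sum over a suitable partition of $[0,1]$ is arbitrarily small. By Vitali's covering theorem, $(\bar\Phi-\Phi)(\tau,\tau+\delta)=o(\delta)$ for almost every $\tau$. So for almost every $\tau$ there is $c$ such that
$$\Phi(\tau+s,\tau+s')=c\,(s'-s)+o(\delta)\quad\text{uniformly for }0\le s\le s'\le\delta.$$
Apply this to $\lim\frac1n\log\|\wedge^pl(s,t)\|$ for each $p$, and fix such a $\tau$. The rescaled logarithms of the singular values of $l(\tau+s,\tau+s')$ are then linear in $s'-s$, up to $o(\delta)$.

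\emph{One geodesic at each scale.} Let $\varrho(g,g')$ be the Euclidean norm of the vector of logarithms of the singular values of $gg'^{-1}$. It is comparable to $|gg'^{-1}|$, and it is the CAT(0) distance on $\mathrm{SO}(\cV)\backslash\SL(\cV)$ \cite[II.10]{BH}. So along a geodesic $(g_\alpha)_{0\le\alpha\le1}$,
$$\varrho(g,g_\alpha)^2\le(1-\alpha)\varrho(g,g_0)^2+\alpha\varrho(g,g_1)^2-\alpha(1-\alpha)\varrho(g_0,g_1)^2.$$
Let $k_\delta$ be the right factor in the Cartan decomposition of $l(\tau,\tau+\delta)$, and let $X_\delta=\kappa_*(\tau,\tau+\delta)/\delta$. Take $g_0=1$, $g_1=l(\tau,\tau+\delta)$, $g=l(\tau,\tau+s)$ and $\alpha=s/\delta$. After rescaling, the right side is $o(\delta^2)$. Thus
\begin{equation}\label{eq:track}
|l(\tau,\tau+s)\,k_\delta^{-1}e^{-nsX_\delta}|_*=o(\delta)\quad\text{uniformly for }0\le s\le\delta.
\end{equation}
The map $\kappa$ is Lipschitz for $\varrho$ \cite[Lemma~2.3]{Kas}, so $X_s-X_\delta\to0$ uniformly for $s\in[\delta/2,\delta]$. The diagonal matrices $X_\delta$ have converging spectra, hence finitely many limit points. Therefore $X_\delta$ has a limit $X$, and \eqref{eq:track} holds with $X$ in place of $X_\delta$.

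\emph{One geodesic for all scales.} Let $b>0$ be smaller than every positive difference of eigenvalues of $X$. The function
$$s\mapsto|e^{nsX}k_\delta k_{\delta/2}^{-1}e^{-nsX}|_*$$
is non negative and vanishes at $0$. It is a maximum of finitely many affine functions, whose slopes are differences of eigenvalues of $X$. By \eqref{eq:track} it is $o(\delta)$ at $s=\delta/2$. If it were positive somewhere in $[0,\delta/4]$, it would be at least $b\delta/4$ at $\delta/2$. So it vanishes on $[0,\delta/4]$ for all $\delta$ up to some $\delta_0$. For small $s$, choose $\delta=2^{-m}\delta_0$ with $\delta/4<s\le\delta/2$. Multiplying $m$ factors gives $|e^{nsX}k_{\delta_0}k_\delta^{-1}e^{-nsX}|_*=0$. With \eqref{eq:track}, this is the required estimate for $k=k_{\delta_0}$.

\emph{The cone.} Let $\nu_i([s,t])$ be the limit of $1/n$ times the number of $\cK_i$-regular times in $(ns,nt]$. Apply Lemma~\ref{lem:frames}(3) between regular times at distance $o(n)$ from $ns$ and $nt$. It gives
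$$\kappa_*(s,t)-\chi_i\,\nu_i([s,t])\,H_0\in\overline\Lambda.$$
The measure $\nu_i$ is dominated by Lebesgue measure and has mass at least $1-2A/i$. Also $\overline\Lambda+cH_0\subset\Lambda$ for $c>0$. Hence $\kappa_*(s,t)\in\Lambda$. Likewise $X\in\Lambda$ whenever some $\nu_i$ has a positive derivative at $\tau$, which holds almost everywhere.
\end{proof}

\subsection{Straight and free blocks}
On a straight block the product follows a geodesic and the state, seen in a moving frame, stays near a tame eigenvector. Free blocks fill the little time that remains.

\begin{prop}\label{prop:blocks}
Let $0<\theta<1/4$. There is a partition of $[0,1]$ into consecutive intervals $I_1,\dots,I_k$ of lengths $\ell_j>0$, each called straight or free, with the following data. For each $j$ there are $X_j\in\Lambda$, a rational $H_j\in\fa$ and a rational $\gamma_j>0$ such that, with $\theta_j=\theta/C_{X_j}$,
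\begin{equation}\label{eq:param}
4C_{X_j}\gamma_j\le\theta_j\ell_j,\qquad\|H_j-\ell_jX_j\|\le\gamma_j/10,\qquad\sum_{j\text{ free}}(\ell_j+\|H_j\|)\le\theta.
\end{equation}
Put $a_j=e^{nH_j}$ and $\eta_j=e^{-10n\gamma_j}$. For most $n$ there are regular times $s_1<t_1<\dots<s_k<t_k$, with $s_j/n$ and $t_j/n$ tending to the ends of $I_j$, and elements $E_j\in L_{n\gamma_j/2}F_{s_j}^{-1}$ and $E_j'\in L_{n\gamma_j/2}F_{t_j}^{-1}$, such that:
\begin{enumerate}[label=(\alph*)]
\item $W_{t_j}W_{s_j}^{-1}=E_j'^{-1}a_jE_j$.
\item If $j$ is straight, then $H_j$ has a tame eigenvector $z_j$ such that, for every integer $m=s_j+\alpha(t_j-s_j)$ with $0\le\alpha\le1$,
$$d(a_j^\alpha E_jx_{s_j},z_j)\le\eta_j,\qquad|W_mW_{s_j}^{-1}E_j^{-1}a_j^{-\alpha}|\le n\gamma_j.$$
\item There is a tame $\bar F\in G$ such that $F_0^{-1}\bar F\in U_{\eta_1}$, and $h^m\bar F^{-1}\in\Gamma$ for some $m=m(n)$.
\end{enumerate}
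\end{prop}
\begin{proof}
\emph{Straight blocks.} Let $\tau,X,k,b$ be as in Lemma~\ref{lem:ray} and its proof. Let $y$ be the unit vector along $kl_{\lfloor n\tau\rfloor}F_0^{-1}x$. By Lemma~\ref{lem:tame}, $y=\bar y+O(e^{-cn})$ with $\bar y$ tame and non zero. Let $z$ be the non zero eigencomponent of $\bar y$ for $X$ with the largest eigenvalue. It is tame, so $\|z\|=e^{o(n)}$. Hence, uniformly for $s\ge0$ in a neighbourhood of $0$,
\begin{equation}\label{eq:eigen}
d(e^{nsX}y,z)\le e^{-bns+o(n)}.
\end{equation}
Put $R_m=e^{(m-n\tau)X}k\,l_{\lfloor n\tau\rfloor}l_m^{-1}\in L$. Then $R_mF_m^{-1}x_m$ is proportional to $e^{(m-n\tau)X}y$. By Lemma~\ref{lem:ray} and the continuity of $\mathfrak s$,
$$\lim\tfrac1n\max\{|R_m|:n\tau\le m\le n(\tau+2\delta)\}=o(\delta).$$

Fix $\theta'\in(0,1/2)$ and consider $I=[\tau+\theta'\delta,\tau+\delta]$, of length $\ell$. Let $\gamma^*=\min(b\theta'/20,\theta/(8C_X^2))$, and choose a rational $\gamma\in[\gamma^*\delta/2,\gamma^*\delta]$. For all small $\delta$, the maximum above is at most $n\gamma/4$. Choose a rational $H\in\fa$ within $\gamma/10$ of $\ell X$, whose diagonal entries coincide whenever those of $X$ do. Then $z$ is an eigenvector of $H$. For regular times $s<t$ at distance $o(n)$ from the ends of $nI$, set
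$$E=R_sF_s^{-1},\qquad E'=e^{nH-(t-s)X}R_tF_t^{-1}.$$
By \eqref{eq:frames}, $W_mW_s^{-1}E^{-1}=F_mR_m^{-1}e^{(m-s)X}$. This gives (a) and the second bound in (b). The first bound follows from \eqref{eq:eigen} and \eqref{eq:lip}, since $b\theta'\delta\ge20\gamma$.

\emph{Free blocks.} By Vitali's theorem, finitely many disjoint intervals $[\tau,\tau+\delta]\subset(0,1)$ of this kind cover all but $\theta'$ of $[0,1]$. Their subintervals $I$ are the straight intervals. The remaining intervals, among them $I_1$, are free. Their total length is at most $2\theta'$.

For a free interval $[\sigma,\sigma']$ of length $\ell$, let $X=\kappa_*(\sigma,\sigma')/\ell\in\Lambda$. Take $\gamma$ as small as we please, and a rational $H$ within $\gamma/10$ of $\ell X$. With $l_tl_s^{-1}=k'e^\kappa k$, set $E=kF_s^{-1}$ and $E'=e^{nH-\kappa}k'^{-1}F_t^{-1}$. Then (a) holds. Since $\mathfrak s$ is absolutely continuous, the last condition in \eqref{eq:param} holds when $\theta'$ and these $\gamma$ are small.

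\emph{The initial frame.} Apply Lemma~\ref{lem:tame} to the coordinates of $\log F_0$ in the Lie algebra of $N^+$, and exponentiate. We get a tame $\bar F$ and $c>0$ such that $F_0^{-1}\bar F$ and $F_0\bar F^{-1}$ lie in $U_{e^{-cn}}$. As $I_1$ is free, we may take $10\gamma_1<c$. Let $s=s_1$, so that $|W_{s-1}|=o(n)$. By \eqref{eq:slow}, we can replace $V_s$ by $V_sW_{s-1}F_0\bar F^{-1}W_{s-1}^{-1}$ without leaving $\Gamma$. Thus $W_nF_0\bar F^{-1}=F_nl_n\bar F^{-1}$ lies in $\Gamma$, and Lemma~\ref{lem:levi}(1) gives (c).
\end{proof}

\section{Dilation of a rare trajectory}\label{sec:dilation}

This section proves Proposition~\ref{prop:key}. Let $-J$ be its right side, which we may assume finite. Take $A=J+2$, and let $\cE_n$ be the set of words of length $n$ that satisfy $|Y_n-Y|<\epsilon$ and \eqref{eq:ui}. Choose $\mathcal U$ so that $\lim\frac1n\log\PP(\cE_n)=-J$. Below, the constants $C$ and those in $O(\cdot)$ do not depend on $\theta$.

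\subsection{Choice of a word}
A \emph{shape} consists of an integer $k$, a set of straight indices in $\{1,\dots,k\}$, and rational data $\theta>0$, $H_j\in\fa$, $\gamma_j>0$, $f_j\in\rr^q$, with $\sum\gamma_j\le\theta$. There are countably many shapes. Given $n$, define $a_j$ and $\eta_j$ as in Proposition~\ref{prop:blocks}, and set $\gamma_0=\gamma_1$, $\eta_0=\eta_1$. Fix finite sets $\mathcal N_j\subset G$ with $G_{n\gamma_j}\subset U_{\eta_j}\mathcal N_j$, and $\eta_j$-nets of $\P(\cV)$, all of cardinality at most $Ce^{Cn\gamma_j}$.

A \emph{description} consists of a shape, times $0=t_0<s_1<t_1<\dots<t_k\le n$, elements $e_j,e_j'\in\mathcal N_j$ and $e_0'\in\mathcal N_1$, and net points $z_j^0$. Each shape has at most $C^kn^{2k}e^{C\theta n}$ descriptions.

Given a description, let $\cA_j$ be the set of words $w$ of length $t_j-s_j$ with the following properties.
\begin{enumerate}[label=(A\arabic*)]
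\item $e_j'W(w)e_j^{-1}=p'^{-1}a_jp$ for some $p,p'\in U_{\eta_j}$.
\item If $j$ is straight, and both $y$ and $e_j'W(w)e_j^{-1}y$ are at distance less than $8\eta_j$ from $z_j^0$, then the average of $f$ along $w$ started from $e_j^{-1}y$ is at distance at most $\theta$ from $f_j$.
\end{enumerate}
The set $\cA_j$ is closed. We fix $p,p'$ as Borel functions of $w$. The \emph{event} of the description is the set of words of length $n$ such that, for all $j$:
\begin{enumerate}[label=(E\arabic*)]
\item the subword on $(s_j,t_j]$ lies in $\cA_j$, and $V_{s_j}\in\cK_{i(n)}$;
\item $e_jW_{s_j}W_{t_{j-1}}^{-1}e_{j-1}'^{-1}\in U_{\eta_j}L_{n\gamma_j}L_{n\gamma_{j-1}}U_{\eta_{j-1}}$;
\item if $j$ is straight, $e_jx_{s_j}$ and $e_j'x_{t_j}$ are within $3\eta_j$ of $z_j^0$.
\end{enumerate}

Enumerate the shapes by $\iota=1,2,\dots$. Call a description of the $\iota$-th shape \emph{negligible} if the probability of its event is less than $2^{-\iota-1}\PP(\cE_n)$ divided by the number of descriptions of that shape. The events of negligible descriptions have total probability at most $\PP(\cE_n)/2$. So for most $n$ we can choose $\omega_n\in\cE_n$ outside all of them.

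Fix a small rational $\theta$ and apply Proposition~\ref{prop:blocks} to $(\omega_n)$. For straight $j$, let $f_j$ be rational and within $\theta/2$ of the limit of the average of $f$ over the $j$-th block. Choose net points such that
$$E_j=\bar p_je_j,\qquad E_j'=\bar p_j'e_j',\qquad F_0^{-1}=\bar p_0'e_0',\qquad d(z_j,z_j^0)\le\eta_j,$$
with $\bar p_j,\bar p_j'\in U_{\eta_j}$. This defines a description for most $n$.

\begin{lem}\label{lem:member}
For most $n$, the word $\omega_n$ belongs to the event of this description.
\end{lem}
\begin{proof}
Property (a) gives (A1), and (b) gives (E3). Condition (E2) follows from \eqref{eq:frames}, since $|l_{s_j}l_{t_{j-1}}^{-1}|=o(n)$. Let $y$ be as in (A2). Then $\bar p_jy$ and $a_j\bar p_jy$ are within $10\eta_j$ of $z_j$. By \eqref{eq:convex}, so is $a_j^\alpha\bar p_jy$ for $0\le\alpha\le1$. By (b) and \eqref{eq:lip}, the trajectory started from $e_j^{-1}y=E_j^{-1}\bar p_jy$ stays within $11e^{-6n\gamma_j}$ of $(x_m)$ on the whole block. The function $f$ is uniformly continuous on each $\P(\cV)\times\Xi_i$. By \eqref{eq:ui}, the two averages therefore differ by $o(1)$, uniformly in $y$.
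\end{proof}

\subsection{The set of junctions}
For $N\ge1$ put $\eta_j(N)=e^{-10N\gamma_j}$. Given $u=(u_1,\dots,u_k)\in G^k$, define
$$y_1=u_1\bar F^{-1}x,\qquad y_{j+1}=u_{j+1}e^{NH_j}y_j.$$
Let $D_N$ be the set of those $u$ such that
$$u_j\in U_{9\eta_j(N)}L_{N\gamma_j}L_{N\gamma_{j-1}}U_{9\eta_{j-1}(N)}$$
for all $j$, and such that $y_j$ and $e^{NH_j}y_j$ are within $5\eta_j(N)$ of $z_j$ for straight $j$. Since $H_j$ and $\gamma_j$ are rational, this is a semialgebraic family in $e^N$ and in the tame parameters $z_j,\bar F$. It depends on $n$ only through these parameters.

\begin{lem}\label{lem:budget}
For most $n$ and all integers $M\ge1$,
$$\vol(D_{Mn})\prod_j\PP(\cA_j)^M\ge e^{-Mn(J+C\theta)}.$$
\end{lem}
\begin{proof}
Consider any word in the event of the description. Let $p_j,p_j'$ be attached to its $j$-th block by (A1), and put $p_0'=\bar F^{-1}e_0'^{-1}\in U_{3\eta_1}$. Set
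$$u_j=p_je_jW_{s_j}W_{t_{j-1}}^{-1}e_{j-1}'^{-1}p_{j-1}'^{-1}.$$
By induction, $y_j=p_je_jx_{s_j}$ and $a_jy_j=p_j'e_j'x_{t_j}$. So $u\in D_n$ by (E2) and (E3).

Condition on all letters except those at the times $s_j$. Then $u_j$ is a two sided translate of $V_{s_j}$, whose density is at most $\sqrt n$ on $\cK_{i(n)}$. The event thus has probability at most $n^{k/2}\vol(D_n)\prod_j\PP(\cA_j)$. By Lemma~\ref{lem:member} the description is not negligible. Hence
$$\lim\tfrac1n\log\vol(D_n)+\sum_j\lim\tfrac1n\log\PP(\cA_j)\ge-J-C\theta.$$
Every term is bounded above, so all are finite. Lemma~\ref{lem:scaling} concludes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Fix one large $n$ for which all of the above holds. Let $M\to\infty$ and $N=Mn$. We build words of length close to $N$.

\emph{Step 1: repeating a block.} We omit the index $j$ on $a,e,e',E,E',\eta$. Put $t=n\theta_j\ell_j$, and let $m$ be as in \eqref{eq:slow}. Then $E^{-1}a^{\theta_j}=(F_{s_j}h^m)\,l\,e^{tX_j}$ with $l\in L_{n\gamma_j}$. By Lemma~\ref{lem:cost}, \eqref{eq:slow} and \eqref{eq:param},
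$$\cost_{1/n}(E^{-1}a^{\theta_j})<2\theta\ell_jn,\qquad\text{and likewise}\qquad\cost_{1/n}(a^{\theta_j}E')<2\theta\ell_jn.$$
Fix word lengths that realize these two bounds. A \emph{unit} is a word $w^-$ of the first length, followed by a word $w\in\cA_j$ and a word $w^+$ of the second length, such that
$$W(w^-)=e^{-1}p^{-1}a^{\theta_j}b,\qquad W(w^+)=b'a^{\theta_j}p'e',\qquad b,b'\in U_{3\eta}.$$
Here $p,p'$ are attached to $w$ by (A1). The product of a unit is $b'\tilde ab$, where $\tilde a=a^{1+2\theta_j}$.

Conjugation by $E^{-1}$ or $E'^{-1}$ maps $U_{3\eta}$ into $U_{1/n}$. So the two prescribed products lie in $U_{1/n}E^{-1}a^{\theta_j}U_{1/n}$ and $U_{1/n}a^{\theta_j}E'U_{1/n}$ respectively. On the set of units, the law of $(b,b')$ therefore has density at least $\PP(\cA_j)e^{-4\theta\ell_jn}$ on $U_{3\eta}\times U_{3\eta}$.

Write $M=(1+2\theta_j)M_j+2r_j$, with $M_j$ an integer and $\theta_jM\le r_j\le\theta_jM+1$. A \emph{run} is a succession of $M_j$ units whose partial products have the form $q_i\tilde a^iq_0^{-1}$ with all $q_i\in U_\eta$. We choose the $q_i$ in a Borel way, and write $Q_j=q_0$ and $Q_j'=q_{M_j}$. By Lemma~\ref{lem:tube}, the runs of index $j$ have probability at least
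\begin{equation}\label{eq:run}
\PP(\cA_j)^Me^{-C\theta\ell_jN}.
\end{equation}

\emph{Step 2: joining the runs.} Take one run of each index. In front of the $j$-th run we insert a word with product
$$B_1=Q_1a_1^{r_1}u_1\bar F^{-1},\qquad B_j=Q_ja_j^{r_j}u_ja_{j-1}^{r_{j-1}}Q_{j-1}'^{-1}\quad(j\ge2),$$
for some $u\in D_N$. By (c), fix $m$ and a small $\eps$ such that $\cost_\eps(h^m\bar F^{-1})<\infty$. Write $u_j=b\,l\,l'b'$ as in the definition of $D_N$. For $j\ge2$,
$$B_j=\big[Q_j\,a_j^{r_j}l\,(l^{-1}bl)\big]\,\big[(l'b'l'^{-1})\,l'a_{j-1}^{r_{j-1}}\,Q_{j-1}'^{-1}\big].$$
The two conjugates in parentheses tend to $1$ uniformly as $M\to\infty$. By \eqref{eq:param}, Lemma~\ref{lem:cost} applies to the first bracket with $X_j$ and $t=nr_j\ell_j$, and bounds its cost by $2\theta\ell_jN$. The second bracket costs at most $2\theta\ell_{j-1}N$. For $j=1$, write $B_1=[Q_1a_1^{r_1}u_1h^{-m}]\,[h^m\bar F^{-1}]$. The first bracket is treated in the same way, because $|ll'h^{-m}|\le3N\gamma_1$. Altogether $\sum_j\cost_\eps(B_j)<5\theta N$ for large $M$.

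So for all runs and all $u\in D_N$ there are lengths $m_j$ with $\sum m_j\le5\theta N$ and $\prod_j\varphi^{*m_j}(B_j)\ge e^{-5\theta N}$. Given the runs, the map $u\mapsto(B_j)$ preserves Haar measure. There are polynomially many choices of lengths. By \eqref{eq:run} and Lemma~\ref{lem:budget}, for one such choice the words we have built have probability at least
\begin{equation}\label{eq:final}
e^{-N(J+C\theta)}.
\end{equation}
Their common length is $N'=N(1+O(\theta))$.

\emph{Step 3: the value of $Y_{N'}$.} Start such a word from $x$, and let $y_j$ be the vectors attached to $u\in D_N$. By induction, after $i$ units of the $j$-th run the current vector is $q_i\tilde a^ia^{r_j}y_j$.

Let $j$ be straight. By \eqref{eq:convex}, $a^\alpha y_j$ is within $5\eta^M\le\eta$ of $z_j$ for $0\le\alpha\le M$. Let $b,b'$ be attached to the $i$-th unit, and put $y'=bq_{i-1}\tilde a^{i-1}a^{r_j}y_j$. Then $\tilde ay'=b'^{-1}q_i\tilde a^ia^{r_j}y_j$. So $y'$ and $\tilde ay'$ are within $5\eta$ of $z_j$, and by \eqref{eq:convex} so are $a^{\theta_j}y'$ and $a^{1+\theta_j}y'$. The middle word $w$ of the unit starts from $e^{-1}y$, where
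$$y=p^{-1}a^{\theta_j}y',\qquad e'W(w)e^{-1}y=p'^{-1}a^{1+\theta_j}y'.$$
Both vectors are within $7\eta$ of $z_j^0$. By (A2), the average of $f$ along $w$ is within $\theta$ of $f_j$. The middle words of this run take a time $N\ell_j(1+O(\theta))$. The letters that belong to no middle word of a straight run take a time $O(\theta N)$. Hence the average of $f$ is $\sum_{j\text{ straight}}\ell_jf_j+O(\theta)$, as it is along $\omega_n$.

Let $\lambda_j$ be the eigenvalue of $H_j$ on $z_j$. For straight $j$, the ratio $\|e^{NH_j}y_j\|/\|y_j\|$ is within a factor $2$ of $e^{N\lambda_j}$. The free indices and the $u_j$ change the logarithm of the norm by $O(\theta N)$. So $\frac1N\log\|x_{N'}\|=\sum_{j\text{ straight}}\lambda_j+O(\theta)$. The same holds for $\frac1n\log\|x_n\|$ along $\omega_n$, by (a) and (b). Therefore $Y_{N'}=Y_n(\omega_n)+O(\theta)$.

\emph{Step 4: all large times.} Given a large integer $n'$, choose $M$ such that $N$ and $N'$ both lie in $[(1-C\theta)n',n']$. Complete the words to length $n'$ with letters from the compact set $\Xi_1$, which has probability at least $1/2$. Then $|Y_{n'}-Y|<\epsilon+C\theta<\epsilon'$ for small $\theta$. By \eqref{eq:final},
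$$\liminf_{n'\to\infty}\tfrac1{n'}\log\PP(|Y_{n'}-Y|<\epsilon')\ge-J-C\theta.$$
Letting $\theta\to0$ proves Proposition~\ref{prop:key}.\qed

\section{Diffusive trajectories and analytic measurements}\label{sec:appl}

\subsection{Diffusive trajectories}
Let $\mathsf H=\mathsf H^*$ and $\mathsf L_1,\dots,\mathsf L_p$ be in $M_d(\cc)$, and put $\mathsf K=-i\mathsf H-\frac12\sum_j\mathsf L_j^*\mathsf L_j$. Let $B$ be a Brownian motion in $\rr^p$ and let
$$\d\mathsf S_t=\mathsf K\mathsf S_t\,\d t+\sum_j\mathsf L_j\mathsf S_t\,\d B_t^j,\qquad\mathsf S_0={\rm Id}.$$
The diffusive quantum trajectory is $\rho_t=\mathsf S_t\rho\mathsf S_t^*/\tr(\mathsf S_t\rho\mathsf S_t^*)$, under the law with density $\tr(\mathsf S_t\rho\mathsf S_t^*)$ up to time $t$ \cite{BG}. It is \emph{irreducible} if $\mathsf K,\mathsf L_1,\dots,\mathsf L_p$ have no common non trivial invariant subspace. This is the usual irreducibility of the Lindblad generator.

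\begin{thm}\label{thm:diffusive}
For every irreducible diffusive quantum trajectory and every $\rho\in\mathcal D_d$, the occupation measure $\frac1t\int_0^t\delta_{\rho_s}\,\d s$ satisfies the LDP as $t\to\infty$.
\end{thm}
\begin{proof}
The Stratonovich coefficients are $\mathsf K-\frac12\sum_j\mathsf L_j^2$ and the $\mathsf L_j$. Their traceless parts generate a real Lie algebra $\fg$ that acts irreducibly on $\cc^d$. By Lie's theorem, its radical acts by scalars, so it is zero. Thus the connected group $G$ with Lie algebra $\fg$ is semisimple. Write $\mathsf S_t=e^{\zeta_t}g_t$, where $\zeta_t$ is linear in $(t,B_t)$ and $g_t$ is the right invariant diffusion on $G$ with the traceless coefficients.

The ideal of $\fg$ generated by the noise coefficients has codimension at most one. It equals $\fg$, because $\fg$ is semisimple. This is the parabolic H\"ormander condition on $G$, so $g_1$ has a density \cite{Hor}.

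Weight the Wiener measure by $|e^{\zeta_t}|^2$ and normalize. This adds a constant drift to $B$. The paths $\xi_k=(g_{k-1+s}g_{k-1}^{-1})_{0\le s\le1}$ remain independent and identically distributed in $\Xi=C([0,1],G)$. The law of $v(\xi)=\xi(1)$ satisfies \textbf{(Ac)}, and it satisfies \textbf{(Mom)} because the equation is linear. With respect to this measure, the physical law has density $e^{\alpha n}\|g_n\sqrt\rho\|^2$ for some $\alpha$. So Theorem~\ref{thm:iid} applies with $\cV=M_d(\cc)$ and $x=\sqrt\rho$.

At integer times, the occupation measure is a continuous function of the empirical measure in that theorem. The contraction principle gives the LDP along integers. Rounding $t$ changes the occupation measure by $O(1/t)$ in total variation.
\end{proof}

\begin{rem}
With imperfect detection, the unnormalized state solves a linear equation on $M_d(\cc)$, and the physical density is its trace, which is comparable to its norm. The same proof, with $\beta=1$, gives the LDP whenever the coefficients of that equation act irreducibly on $M_d(\cc)$.
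\end{rem}

\subsection{Analytic measurements}
We call $\mu$ \emph{primitive} if, for every $r$, the products of $r$ elements of its support have no common non trivial invariant subspace. Equivalently, the channel $\rho\mapsto\int v\rho v^*\d\mu(v)$ is irreducible and aperiodic.

\begin{thm}\label{thm:analytic}
Let $O$ be a connected real analytic manifold and let $v:O\to\mathrm{GL}_d(\cc)$ be analytic. Let $\mu$ be the image under $v$ of an absolutely continuous measure. Assume that $\mu$ satisfies \eqref{eq:stoch}, that it is primitive, and that $\int\|v\|^2(\|v\|\,\|v^{-1}\|)^p\,\d\mu<\infty$ for all $p$. Then $\mathcal L_n$ satisfies the LDP under $\pp^\rho$ for every $\rho\in\mathcal D_d$.
\end{thm}

An example is the weak measurement of an observable $A$ with a Gaussian pointer, followed by a unitary $U$, whenever the resulting channel is primitive. There $v(s)$ is proportional to $Ue^{-(s-A)^2/4}$, with $s\in\rr$.

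\begin{proof}
Lifting the measure to a connected finite cover of $O$ and dividing by a root of the determinant, we may assume $\det v=1$. Then \textbf{(Mom)} holds, and it remains to check \textbf{(Ac)}.

For $s\in O^r$, let $W(s)$ be the product and let $\mathfrak t(s)$ be the range of $W^{-1}\d W$ at $s$. If $s$ is followed by $s'$, then
$$\mathfrak t(s,s')=\mathfrak t(s)+\Ad(W(s))^{-1}\mathfrak t(s').$$
Call $s$ maximal if $\dim\mathfrak t(s)$ is maximal among words of all lengths. By analyticity, for large $r$ the maximal words form an open set of full measure in $O^r$. If $s$ is maximal, then $\mathfrak t(s')\subset\Ad(W(s))\mathfrak t(s)$ for every $s'$, with equality when $s'$ is maximal. So $\mathfrak t$ takes a single value $\fg$ on maximal words. It contains every $\mathfrak t(s')$, and $\Ad(W(s))\fg=\fg$ for maximal $s$. Differentiating this identity shows that $\fg$ is a Lie algebra. By density the identity holds for all long words, so every $v(s)$ normalizes $\fg$.

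Let $G$ be the connected group with Lie algebra $\fg$, and let $a$ be a value of $v$. Since $O^r$ is connected, $W$ maps it into $a^rG$. For large $r$ it is a submersion almost everywhere.

Suppose that $\fg$ has a non trivial invariant subspace in $\cc^d$. The invariant subspaces of that dimension form a projective variety stable under $a$. Apply Borel's fixed point theorem to the identity component of the Zariski closure of $a^{\mathbb Z}$. It shows that one of these subspaces is fixed by some $a^r$, hence by $a^rG$. This contradicts primitivity. So $\fg$ is irreducible, and therefore semisimple as before. Some power of $\Ad(a)$ is then inner. By Schur's lemma and $\det a=1$, some power $a^m$ lies in $G$. Thus $\mu^{*r}$ is absolutely continuous on $G$ for large multiples $r$ of $m$.
\end{proof}

\section{An example with two outcomes}\label{sec:example}

We finish by showing that \textbf{(Ac)} cannot be replaced by purification and irreducibility. The example is a variant of the Keep--Switch model considered in \cite[Section~8]{BFP}. Let $0<p<1/2$, $q=1-p$ and $\mu=\delta_{A_1}+\delta_{A_2}$, where
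$$A_1=\begin{pmatrix}\sqrt p&0\\0&\sqrt q\end{pmatrix},\qquad A_2=\begin{pmatrix}\cos\phi&-\sin\phi\\\sin\phi&\cos\phi\end{pmatrix}\begin{pmatrix}\sqrt q&0\\0&\sqrt p\end{pmatrix}.$$
As $\phi$ varies, the trace of $(pq)^{-1/4}A_2$ takes every value in $(-2,2)$. Choose $\phi$ so that this matrix is conjugate to an irrational rotation. No power of $A_2$ shares an eigenvector with $A_1$, so $\mu$ is primitive. The purification assumption of \cite{BFP} holds because $A_1^*A_1$ is not scalar. Let $(e_1,e_2)$ be the canonical basis and let $f(\rho)=\langle e_2,\rho e_2\rangle$. Write $\pp_{\hat x}$ for the law started from the pure state $\hat x$.

\begin{prop}
For $\hat x$ in a dense $G_\delta$ subset of $\P(\rr^2)$, the sequence $S_n(f)/n$ satisfies no LDP under $\pp_{\hat x}$.
\end{prop}
\begin{proof}
Since $A_2$ moves $\hat e_1$, the function $f(\hat y)+f(A_2\hat y)$ has a positive minimum. So if $S_n(f)\le\epsilon n$, at most $C\epsilon n+1$ of the first $n$ outcomes are $A_2$. For unit vectors, $\|A_1y\|^2=p+(q-p)f(\hat y)$. On the same event we thus have $\|W_nx\|^2\le p^ne^{C\epsilon n}$ for large $n$, where $\|x\|=1$.

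A product $W$ of length $n$ acts on the circle $\P(\rr^2)$ with Jacobian $(pq)^{n/2}\|Wx\|^{-2}$, which has mean one. The set where $\|Wx\|^2\le p^ne^{C\epsilon n}$ therefore has measure at most $(p/q)^{n/2}e^{C\epsilon n}$. The growth rate of the number of relevant words tends to $0$ with $\epsilon$. For a small fixed $\epsilon$ and large $n$ we obtain
$$\int\pp_{\hat x}(S_n(f)\le\epsilon n)\,\d\hat x\le p^n(p/q)^{n/3}.$$
By the Borel--Cantelli lemma, almost every $\hat x$ satisfies
\begin{equation}\label{eq:low}
\pp_{\hat x}(S_n(f)\le\epsilon n)<p^n(p/q)^{n/4}\quad\text{for infinitely many }n.
\end{equation}
On the other hand, from $\hat x=A_2^{-m}\hat e_1$ the chain can move to $\hat e_1$ and then remain there, with probability $p$ at each step. These points are dense, and they satisfy
\begin{equation}\label{eq:high}
\pp_{\hat x}(S_n(f)<\epsilon n/2)>p^n/n\quad\text{for infinitely many }n.
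\end{equation}
For fixed $n$, each of the two inequalities defines an open set. So \eqref{eq:low} and \eqref{eq:high} hold together on a dense $G_\delta$ set. There an LDP would give
$$\liminf_n\tfrac1n\log\pp_{\hat x}(S_n(f)<\epsilon n)\ge\limsup_n\tfrac1n\log\pp_{\hat x}(S_n(f)\le\epsilon n/2)\ge\log p,$$
which contradicts \eqref{eq:low}.
\end{proof}

\begin{thebibliography}{BFPP21}

\bibitem[AK87]{AK} L.~Arnold and W.~Kliemann. Large deviations of linear stochastic differential equations. In \emph{Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. 96, Springer, 1987.

\bibitem[BG09]{BG} A.~Barchielli and M.~Gregoratti. \emph{Quantum Trajectories and Measurements in Continuous Time: The Diffusive Case}. Springer, 2009.

\bibitem[BFP23]{BFP} T.~Benoist, J.-L.~Fatras and C.~Pellegrini. Limit theorems for quantum trajectories. arXiv:2302.06191.

\bibitem[BFPP19]{BFPP19} T.~Benoist, M.~Fraas, Y.~Pautrat and C.~Pellegrini. Invariant measure for quantum trajectories. \emph{Probab. Theory Related Fields} 174, 2019.

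\bibitem[BFPP21]{BFPP21} T.~Benoist, M.~Fraas, Y.~Pautrat and C.~Pellegrini. Invariant measure for stochastic Schr\"odinger equations. \emph{Ann. Henri Poincar\'e} 22, 2021.

\bibitem[BHP24]{BHP} T.~Benoist, A.~Hautec\oe ur and C.~Pellegrini. Quantum trajectories. Spectral gap, quasi-compactness \& limit theorems. arXiv:2402.03879.

\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem[CGJ21]{CGJ} F.~Carollo, J.~P.~Garrahan and R.~L.~Jack. Large deviations at level 2.5 for Markovian open quantum systems: quantum jumps and quantum state diffusion. arXiv:2101.04138.

\bibitem[Cor26]{Corso} E.~Corso. Large deviations for random walks generated by countable groups: a unified approach. arXiv:2610.39033.

\bibitem[CJPS19]{CJPS} N.~Cuneo, V.~Jak\v si\'c, C.-A.~Pillet and A.~Shirikyan. Large deviations and fluctuation theorem for selectively decoupled measures on shift spaces. \emph{Rev. Math. Phys.} 31, 2019.

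\bibitem[Dau26]{Dau} L.~Daures. Large deviations for non-irreducible Markov chains on Euclidean spaces. arXiv:2604.21663.

\bibitem[DZ98]{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem[DV75]{DV} M.~D.~Donsker and S.~R.~S.~Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.} 28, 1975.

\bibitem[DL95]{vdDL} L.~van den Dries and A.~Lewenberg. $T$-convexity and tame extensions. \emph{J. Symbolic Logic} 60, 1995.

\bibitem[H\"or67]{Hor} L.~H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119, 1967.

\bibitem[HG15]{vHG} M.~van Horssen and M.~Gu\c t\u a. Sanov and central limit theorems for output statistics of quantum Markov chains. \emph{J. Math. Phys.} 56, 2015.

\bibitem[Kai89]{Kai} V.~A.~Kaimanovich. Lyapunov exponents, symmetric spaces, and a multiplicative ergodic theorem for semisimple Lie groups. \emph{J. Soviet Math.} 47, 1989.

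\bibitem[Kas08]{Kas} F.~Kassel. Proper actions on corank-one reductive homogeneous spaces. \emph{J. Lie Theory} 18, 2008.

\bibitem[Kir94]{Kir} B.~Kirchheim. Rectifiable metric spaces: local structure and regularity of the Hausdorff measure. \emph{Proc. Amer. Math. Soc.} 121, 1994.

\bibitem[Kna02]{Kna} A.~W.~Knapp. \emph{Lie Groups Beyond an Introduction}. Second edition, Birkh\"auser, 2002.

\bibitem[Mos55]{Mos} G.~D.~Mostow. Self-adjoint groups. \emph{Ann. of Math.} 62, 1955.

\bibitem[ST95]{SMT} L.~A.~B.~San Martin and P.~A.~Tonelli. Semigroup actions on homogeneous spaces. \emph{Semigroup Forum} 50, 1995.

\bibitem[Ser19]{Sert} C.~Sert. Large deviation principle for random matrix products. \emph{Ann. Probab.} 47, 2019.

\bibitem[Str86]{Str} D.~W.~Stroock. On the rate at which a homogeneous diffusion approaches a limit, an application of large deviation theory to certain stochastic integrals. \emph{Ann. Probab.} 14, 1986.

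\end{thebibliography}
\end{document}
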